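\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\SL}{\operatorname{SL}_2}
\renewcommand{\mod}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Simple congruences for quotients of Eisenstein series]{Simple congruences for quotients of Eisenstein series are trivial for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $r\geq 0$, Dewar gave a bound, linear in the exponents, for the primes $\ell$ at which $E_2^rE_4^sE_6^t$ has a simple congruence $a(\ell n+c)\equiv 0\mod\ell$. We allow all $r,s,t\in\Z$ and show that such a prime $\ell>1000$ divides $\gcd(r,s,t)$ or $2r+8s+12t-1$. Moreover, outside a set of primes which is independent of $r,s,t$ and has $O(x^{\varepsilon})$ elements up to $x$, there is a simple congruence if and only if $\ell$ divides $\gcd(r,s,t)$. We also show that $1/E_2$ has no simple congruence for any $\ell\geq 5$.
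\end{abstract}

\maketitle

\section{Introduction}

A series $\sum a(n)q^n$ has a \emph{simple congruence} at $c$ modulo a prime $\ell$ if
\begin{align*}
a(\ell n+c)\equiv 0\mod\ell\qquad\text{for all } n.
\end{align*}
The model examples are Ramanujan's congruences for the partition function modulo $5$, $7$ and $11$. That there are no others for this function is a theorem of Ahlgren and Boylan~\cite{AB}, completing work of Kiming and Olsson~\cite{KO}. Sinick~\cite{Sin} bounded the possible primes for a class of eta quotients, and Wang~\cite{Wang} recently determined which forms of weights $1/2$ and $3/2$ with rational coefficients have simple congruences for infinitely many primes.

We consider monomials in the Eisenstein series
\begin{gather*}
E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n,\qquad E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\\
E_6=1-504\sum_{n\geq1}\sigma_5(n)q^n.
\end{gather*}
Berndt and Yee~\cite{BY} found congruences modulo powers of $3$ for seven such monomials, one of which is $1/E_2$. Dewar~\cite{Dew} then proved that if $r\geq 0$, $(r,s,t)\neq(0,0,0)$, and $E_2^rE_4^sE_6^t$ has a simple congruence modulo $\ell$, then
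\begin{align}\label{dewar}
\ell\leq 2r+8|s|+12|t|+21.
\end{align}
We know of no later improvement of (\ref{dewar}), and of no version for $r<0$.

If $\ell$ divides each of $r,s,t$, then $E_2^rE_4^sE_6^t$ is congruent to a series in $q^\ell$, and so has a simple congruence at every $c\not\equiv0\mod\ell$. We call these congruences \emph{trivial}. Write $\bar r,\bar s,\bar t$ for the least non-negative residues of $r,s,t$ modulo $\ell$.

\begin{thm}\label{main thm}
Let $r,s,t\in\Z$, and suppose that $E_2^rE_4^sE_6^t$ has a non-trivial simple congruence modulo the prime $\ell$.
\begin{enumerate}
\item If $\ell\geq 17$, then $\bar r\leq(\ell-1)/2$.
\item If $\ell>1000$, then $\ell$ divides $2r+8s+12t-1$, and $\bar r<5\sqrt{\ell}$.
\item If $\ell>10^6$ and $\ell\mid r$, then $\ell=8\bar s+12\bar t-1$.
\end{enumerate}
\end{thm}

For large primes, part (2) replaces the interval (\ref{dewar}) by the divisors of one odd integer. Our second theorem shows that for almost every prime even these possibilities do not occur, whatever the exponents. Call $\ell$ \emph{exceptional} if at least one of the series $E_2^rE_4^sE_6^t$ with $r,s,t\in\Z$ has a non-trivial simple congruence modulo $\ell$.

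\begin{thm}\label{uniform thm}
For every $\varepsilon>0$, there are $O_\varepsilon(x^{\varepsilon})$ exceptional primes $\ell\leq x$. Under the generalized Riemann hypothesis there are $O((\log x)^{C})$ of them, for an absolute constant $C$.
\end{thm}

For all other primes, (\ref{dewar}) is thus replaced by the best possible condition: there is a simple congruence if and only if $\ell\mid\gcd(r,s,t)$.

\begin{cor}\label{negative r}
If $r<0$ and $E_2^rE_4^sE_6^t$ has a simple congruence modulo $\ell$, then
\begin{align*}
\ell\leq\max\{13,\,2|r|-1\}\qquad\text{and}\qquad \ell\leq\max\{1000,\,|r|+6\sqrt{|r|}\}.
\end{align*}
The series $1/E_2$ has a simple congruence modulo $\ell$ only for $\ell=2,3$.
\end{cor}

These bounds do not involve $s$ or $t$. The second is asymptotically sharp, as $E_2^{-\ell}$ shows. The last assertion settles the one series of~\cite{BY} to which (\ref{dewar}) does not apply.

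\begin{ex}
We have $\sigma_{(\ell-1)/2}(n)\equiv0\mod\ell$ whenever $\leg{n}{\ell}=-1$. Hence $E_4$, $E_6$ and $E_4E_6=E_{10}$ have simple congruences modulo $7$, $11$ and $19$ respectively. In each case $\ell=8s+12t-1$. Dewar found congruences for $E_6/E_4^{12}$ modulo $17$, and here $8s+12t-1=-5\cdot17$.
\end{ex}

\begin{rem}
We expect that there are only finitely many exceptional primes, but we do not prove this. By Theorem~\ref{main thm}, what remains is to exclude, for large $\ell$, the case $\bar r=0$, $\ell=8\bar s+12\bar t-1$ and the case $0<\bar r<5\sqrt\ell$, $\ell\mid 2r+8s+12t-1$. See also Remark~\ref{nonresidue}.
\end{rem}

The proof of (\ref{dewar}) follows filtrations around a Tate cycle. We use instead the zeros of the form. A simple congruence forces a gap in the Taylor expansion at each multiple zero, and a Wronskian with about $3\ell/4$ columns shows that the gaps cannot be too long. Counting zeros of Wronskians in characteristic $\ell$ is familiar from St\"ohr and Voloch~\cite{SV}, and enlarging a family of functions until the losses become negligible is in the spirit of Steinmetz~\cite{Ste}. The closest argument on simple congruences is in~\cite[Section 2.2]{Wang}, where the valence formula is applied to a different determinant of derivatives, for forms of weight $1/2$ with bounded poles at the cusps. Theorem~\ref{uniform thm} comes from showing that small integers are squares modulo an exceptional prime. Ahlgren and Kim~\cite{AK} used conditions of this kind to get a density zero result for one series. Here the argument must be uniform in $r,s,t$.

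Section 2 collects facts about modular forms modulo $\ell$, and Section 3 proves the inequality for multiple zeros. Theorem~\ref{main thm} and Corollary~\ref{negative r} are proved in Section 4, and Theorem~\ref{uniform thm} in Section 5.

\section{Preliminaries}

Let $\ell\geq5$ be prime and put $h:=(\ell+1)/2$. Give the variables $P,Q,R$ the weights $2,4,6$. On $\mathcal R:=\Fbar[P,Q,R,T]$ define a derivation $D$ by
\begin{align*}
DP=\frac{P^2-Q}{12},\quad DQ=\frac{PQ-R}{3},\quad DR=\frac{PR-Q^2}{2},\quad DT=1.
\end{align*}
The \emph{$q$-expansion} of a polynomial is obtained by substituting $E_2,E_4,E_6$ for $P,Q,R$. By Ramanujan's identities, this turns $D$ into $\Theta+\partial/\partial T$, where $\Theta:=q\frac{d}{dq}$.

A \emph{form} of weight $k$ is an element of $\Fbar[Q,R]$ which is homogeneous of weight $k$. The constant term and the simple congruences of a form $F$, and the series $\Theta F$, always refer to its $q$-expansion. We take the following facts from Swinnerton-Dyer~\cite[Section 3]{SD}.

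A form of given weight is determined by its $q$-expansion. If the weights of several forms are pairwise incongruent modulo $\ell-1$ and their $q$-expansions sum to zero, then each is zero. There are forms $A,B\in\F_\ell[Q,R]$ of weights $\ell-1$ and $\ell+1$ with $q$-expansions $1$ and $E_2$. The form $A$ is squarefree and prime to $B$, and
\begin{align}\label{DA}
12DA=B-PA,\qquad 12DB=PB-QA.
\end{align}
If $F$ is a form of weight $k$, then
\begin{align*}
\theta F:=A\,DF+kF\,DA
\end{align*}
is a form of weight $k+\ell+1$ with $q$-expansion $\Theta F$.

The next lemma is \cite[Lemmas 2.1 and 2.3]{Dew}. Its second part is due to Kiming and Olsson~\cite{KO}, and holds trivially when $\Theta F=0$.

\begin{lem}\label{KO lemma}
\begin{enumerate}
\item Multiplication by the $\ell$-th power of a non-zero series does not change the simple congruences of an element of $\F_\ell(\!(q)\!)$.
\item If a form $F\in\F_\ell[Q,R]$ has a simple congruence at $c\not\equiv0\mod\ell$, then $\Theta^hF=-\leg{c}{\ell}\Theta F$. Hence it has one at every $c'$ with $\leg{c'}{\ell}=\leg{c}{\ell}$.
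\end{enumerate}
\end{lem}

We also need Bol's identity modulo $\ell$.

\begin{lem}\label{bol}
If $F$ is a form of weight $k$, $1\leq j<\ell$, and $j\equiv1-k\mod\ell$, then $D^jF$ is a form of weight $k+2j$.
\end{lem}
\begin{proof}
Let $\partial_P:=12\,\partial/\partial P$. The derivation $[\partial_P,D]$ multiplies each of $P,Q,R$ by its weight. Induction gives $\partial_PD^jF=j(k+j-1)D^{j-1}F$, which is zero for our $j$. The degree of $D^jF$ in $P$ is at most $j<\ell$, so $P$ does not occur in it.
\end{proof}

Up to scalars, the irreducible factors of forms are $Q$, $R$ and $Q^3-\mu R^2$ with $\mu\neq0$. No two of them have a common zero other than $Q=R=0$. The factor $Q^3-R^2$ does not divide a form with non-zero constant term, and the letter $\varpi$ will denote any of the others. We write $w_\varpi$ for its weight and $v_\varpi(F)$ for its multiplicity in $F$.

By (\ref{DA}), if $\varpi^j\mid B$ with $j\geq1$, then $\varpi^{j-1}\mid Q$. So every $\varpi\neq Q$ divides $AB$ at most once, and $Q^3\nmid B$. Consequently
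\begin{align}\label{many factors}
\sum_{\varpi\mid A,\ \varpi\neq Q,R}w_\varpi\geq\ell-11,\qquad \sum_{\varpi\mid B,\ \varpi\neq Q,R}w_\varpi\geq\ell-13.
\end{align}

For each $\varpi$ fix a point $x_\varpi=(0,Q_0,R_0,0)\neq 0$ at which $\varpi$ vanishes. The value of $D\varpi$ at $x_\varpi$ is $-R_0/3$, $-Q_0^2/2$ or $(\mu-1)Q_0^2R_0$ in the three cases, so it is not zero. By the Leibniz rule, the Taylor expansion
\begin{align*}
\sigma:\mathcal R\to\Fbar[z]/(z^\ell),\qquad \sigma(g):=\sum_{j=0}^{\ell-1}D^jg(x_\varpi)\frac{z^j}{j!}
\end{align*}
is a ring homomorphism. Let $o(g)$ be the order of $\sigma(g)$ in $z$, with $o(g):=\ell$ if $\sigma(g)=0$. Then
\begin{align}\label{orders}
o(\varpi)=1,\quad o(gg')=\min\{o(g)+o(g'),\ell\},\quad o(D^ig)\geq o(g)-i.
\end{align}
In particular $o(F)=\min\{v_\varpi(F),\ell\}$ for every non-zero form $F$.

\begin{lem}\label{kernel}
Let $F\neq0$ be a form of weight $k\equiv h\mod\ell$ with $\Theta F=0$. Then $\ell\mid v_\varpi(AF^2)$ for every $\varpi$. In particular, $A^{h-1}$ divides $F$.
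\end{lem}
\begin{proof}
We have $D(AF^2)=2F\,\theta F=0$. If $AF^2=\varpi^vG$ with $v\geq 1$ and $\varpi\nmid G$, this says that $vG\,D\varpi+\varpi\,DG=0$. Evaluating at $x_\varpi$ gives $\ell\mid v$. For $\varpi\mid A$ we get $\ell\mid 2v_\varpi(F)+1$, so $v_\varpi(F)\geq h-1$.
\end{proof}

\section{The Structure of Multiple Zeros}

\begin{definition}
A form $F\in\F_\ell[Q,R]$ is \emph{normalized} if its weight is congruent to $h$ modulo $\ell$, its constant term is not zero, and $v_\varpi(F)<\ell$ for every $\varpi$.
\end{definition}

A normalized form has no simple congruence at $0$, so Lemma~\ref{KO lemma}(2) applies to any that it has.

\begin{lem}\label{gap lemma}
Let $F$ be a normalized form with a simple congruence, and let $e=v_\varpi(F)\geq1$. Then $e\leq h-1$, and
\begin{align*}
D^jF(x_\varpi)=0\qquad\text{for } h\leq j\leq h+e-2.
\end{align*}
\end{lem}
\begin{proof}
By Lemma~\ref{bol}, $D^hF$ is a form of the same weight as $\theta F$. Their $q$-expansions agree up to sign by Lemma~\ref{KO lemma}(2), so $D^hF=\pm\theta F$. Thus $\varpi^{e-1}$ divides $D^hF$, which gives the stated vanishing. Since $D^eF(x_\varpi)\neq0$ and $e\leq h+e-2$, we must have $e<h$.
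\end{proof}

We now produce many functions with almost the same gap. Let $F$ have weight $k$, and put $Y:=T^2D+kT$. Define operators
\begin{align*}
u_{a,b}:=\begin{cases}(TD)^aD^{b-a}&\text{if } 0\leq a\leq b,\\ (TD)^{2b-a}Y^{a-b}&\text{if } b\leq a\leq 2b.\end{cases}
\end{align*}
Moving all powers of $T$ to the left, we find that
\begin{align}\label{shape}
u_{a,b}=T^aD^b+\sum_{1\leq i\leq\min\{a,b\}}\gamma_{a,b,i}\,T^{a-i}D^{b-i},\qquad \gamma_{a,b,i}\in\Z.
\end{align}
Given $\nu\geq1$, let $y_0,\dots,y_{N-1}$ be the $N=(\nu+1)^2$ elements $u_{a,b}F$ with $b\leq\nu$, and form their Wronskian
\begin{align*}
W:=\det\left(D^iy_j\right)_{0\leq i,j<N}\in\mathcal R.
\end{align*}

\begin{lem}\label{modular W}
If $F\in\F_\ell[Q,R]$ is a form of weight $k$, then $W$ is a form of weight $Nk+N(N-1)$.
\end{lem}
\begin{proof}
Lift $F$ to a homogeneous polynomial with integer coefficients. The same construction then gives a lift of $W$, and it suffices to treat that. Substitute $E_2,E_4,E_6,2\pi i\tau$ for $P,Q,R,T$, where $q=e^{2\pi i\tau}$. These functions are algebraically independent, and $D$ becomes $\frac{1}{2\pi i}\frac{d}{d\tau}$.

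Let $\mathcal U$ be the complex span of all products of at most $\nu$ of the operators $D$, $TD$ and $Y$, including the empty product. The relations
\begin{gather*}
[D,TD]=D,\qquad [TD,Y]=Y,\qquad [D,Y]=2TD+k,\\
YD=(TD)^2+(k-1)TD
\end{gather*}
show that the $u_{a,b}$ with $b\leq\nu$ span $\mathcal U$. By (\ref{shape}) they are a basis.

Up to scalars, $D$, $2TD+k$ and $Y$ are the infinitesimal generators of the weight $k$ slash action of $\SL(\R)$. Hence conjugation by this action preserves $\mathcal U$. It acts there with determinant $1$, because $\SL(\R)$ is its own commutator subgroup. For $\gamma\in\SL(\Z)$ we have $F|_k\gamma=F$, so the functions $y_j|_k\gamma$ are obtained from the $y_j$ by a constant matrix of determinant $1$. Their Wronskian is therefore $W$. By the chain rule it is also $W|_{Nk+N(N-1)}\gamma$. In particular $W$ is periodic, so it does not involve $T$ and is holomorphic at infinity. It is thus a modular form of the stated weight, that is, a homogeneous polynomial in $E_4$ and $E_6$.
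\end{proof}

\begin{lem}\label{nonzero W}
If in addition $\Theta F\neq0$ and $2\nu<\ell-1$, then $W\neq0$.
\end{lem}
\begin{proof}
Take $q$-expansions in the field $K:=\F_\ell(\!(q)\!)(T)$, on which $D=\Theta+\partial/\partial T$. Since $\Theta^\ell=\Theta$ and $(\partial/\partial T)^\ell=0$, we have $D^\ell=\Theta$. So an element killed by $D$ is killed by both $\Theta$ and $\partial/\partial T$.

Suppose that $W=0$. The Wronskian criterion, which holds in every differential field, gives a non-trivial relation $\sum c_{a,b}u_{a,b}F=0$ with $Dc_{a,b}=0$. By (\ref{shape}) it can be written as $g(\Theta)F=0$, where $g$ is a polynomial of degree at most $\nu$ whose coefficients are killed by $\Theta$. Let $b$ be the largest index for which some $c_{a,b}\neq0$. The coefficient of degree $b$ in $g$ is $\sum_ac_{a,b}T^a$. Since $a\leq 2\nu<\ell$, repeated differentiation in $T$ shows that this is not zero. Thus $g\neq0$.

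For $c\in\F_\ell$, let $F_c$ be the part of the $q$-expansion of $F$ with exponents in the class $c$. Then $\sum_cg(c)F_c=0$, and the terms lie in different eigenspaces of $\Theta$. So $g(c)=0$ whenever $F_c\neq0$, and at most $\nu$ of the $F_c$ are non-zero. Hence $g_0(\Theta)F=0$ for some monic polynomial $g_0$ of degree $\nu$ over $\F_\ell$. The series $\Theta^jF$ with $0\leq j\leq\nu$ come from forms of weights $k+j(\ell+1)$, and these are pairwise incongruent modulo $\ell-1$. It follows that $\Theta^\nu F=0$. Then $\Theta F=0$, a contradiction.
\end{proof}

Comparing the weight of $W$ with its zeros gives our main inequality.

\begin{prop}\label{inequality}
Let $\ell\geq53$, and let $F$ be a normalized form with a simple congruence and with $\Theta F\neq0$. Put
\begin{align*}
\lambda:=\sqrt{3\ell},\qquad d_\varpi:=\max\{0,v_\varpi(F)-\lambda\},\qquad \rho:=\sum_{\varpi\mid F}w_\varpi.
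\end{align*}
Then
\begin{align}\label{key}
\sum_{\varpi\mid F}w_\varpi\min\left\{d_\varpi,\frac\ell4\right\}\left(\frac\ell4-\lambda+d_\varpi\right)\leq\frac{3\ell}{4}\left(\frac{3\ell}{4}+\frac{\lambda\rho}{2}\right).
\end{align}
\end{prop}
\begin{proof}
Take $\nu:=\lfloor\lambda/2\rfloor-1$. Then
\begin{align}\label{sizes}
2\nu+2\leq\lambda,\qquad N\leq\frac{3\ell}{4},\qquad N-h\geq\frac\ell4-\lambda>0.
\end{align}
By Lemmas~\ref{modular W} and~\ref{nonzero W}, $W$ is a non-zero form. Fix $\varpi\mid F$, and write $e=v_\varpi(F)$ and $d=d_\varpi$. We claim that
\begin{align}\label{local}
v_\varpi(W)\geq N(e-\nu)+\min\left\{d,\frac\ell4\right\}\left(\frac\ell4-\lambda+d\right).
\end{align}

This is clear if $e\leq\nu$. Otherwise $y_j=\varpi^{e-\nu}y_j'$ with $y_j'\in\mathcal R$, because the $u_{a,b}$ have order at most $\nu$. Then $W=\varpi^{N(e-\nu)}W'$, where $W'$ is the Wronskian of the $y_j'$. This proves (\ref{local}) when $d=0$, so suppose that $e>\lambda$.

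Since $T$ vanishes at $x_\varpi$, the value of $D^j(T^aD^bF)$ there is a multiple of $D^{j-a+b}F(x_\varpi)$, and is zero if $j<a$. All terms in (\ref{shape}) have the same difference of exponents $a-b$, and $|a-b|\leq\nu$. So by Lemma~\ref{gap lemma}, no $\Fbar$-linear combination $y$ of the $y_j$ satisfies $h+\nu\leq o(y)\leq h+e-2-\nu$. This range lies below $\ell$. By (\ref{orders}), no linear combination $y'$ of the $y'_j$ satisfies
\begin{align}\label{gap}
L\leq o(y')\leq h-2,\qquad\text{where } L:=h+2\nu-e.
\end{align}
The range (\ref{gap}) contains $e-2\nu-1\geq d$ integers, and $0\leq L\leq N$.

An invertible linear change of the $y'_j$ multiplies $W'$ by a non-zero scalar. By Gaussian elimination we may therefore assume that the numbers $o_j:=o(y_j')$ are non-decreasing, and that those below $\ell$ are distinct. Then $o_j\geq j$ for all $j$. For $j\geq L$, (\ref{gap}) and (\ref{sizes}) give
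\begin{align*}
o_j\geq\min\{j+d,\ell\}\geq j+\min\{d,\ell/4\}.
\end{align*}
The number of such $j$ is $N-L\geq\ell/4-\lambda+d$.

Lift $\sigma$ to a homomorphism $\tilde\sigma:\mathcal R\to\Fbar[[z]]$ by lifting the images of the four variables. It sends $\varpi$ to a uniformizer and the other irreducible forms to units, so $v_\varpi(W')$ is the order of $\tilde\sigma(W')$. By (\ref{orders}), $\tilde\sigma(D^iy_j')$ has order at least $o_j-i$. Expanding the determinant gives $v_\varpi(W')\geq\sum_j(o_j-j)$, and (\ref{local}) follows.

Now multiply (\ref{local}) by $w_\varpi$ and sum over $\varpi\mid F$. We have $\sum w_\varpi v_\varpi(F)=k$ and $\sum w_\varpi v_\varpi(W)\leq Nk+N(N-1)$. So the left side of (\ref{key}) is at most $N(N+\nu\rho)$, and (\ref{sizes}) finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}

Let $\ell\geq5$, and suppose that $f:=E_2^rE_4^sE_6^t$ has a non-trivial simple congruence at $c\mod\ell$. The constant term of $f$ is $1$, so $c\not\equiv0\mod\ell$. Define $m$ by
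\begin{align*}
0\leq m<\ell,\qquad m\equiv r+4s+6t-h\mod\ell.
\end{align*}
Thus $m=0$ if and only if $\ell\mid 2r+8s+12t-1$. The form
\begin{align*}
F_0:=A^mB^{\bar r}Q^{\bar s}R^{\bar t}
\end{align*}
has weight congruent to $h$ modulo $\ell$. A factor $\varpi\neq Q,R$ has multiplicity $m$ in $F_0$ if it divides $A$, and $\bar r$ if it divides $B$. Dividing $F_0$ by the largest possible powers of $Q^\ell$ and $R^\ell$ therefore gives a normalized form $F$. By Lemma~\ref{KO lemma}(1), $f$, $F_0$ and $F$ have the same simple congruences.

Assume that $\ell\geq17$. By (\ref{many factors}), each of $A$ and $B$ has a factor other than $Q$ and $R$. Lemma~\ref{gap lemma}, applied to such a factor of $B$, gives $\bar r\leq h-1$. This is part (1).

We also have $\Theta F\neq0$. Otherwise Lemma~\ref{kernel}, applied to these factors of $B$ and $A$, gives $\ell\mid r$ and $\ell\mid 2m+1$. Applied to $Q$ and $R$, it then gives $\ell\mid s$ and $\ell\mid t$, and the congruence is trivial.

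From now on let $\ell>1000$. Then (\ref{key}) holds for $F$, and $\lambda<0.055\ell$. We proceed in three steps.

\begin{enumerate}[(i)]
\item \emph{We have $m=0$.} Suppose that $m\geq1$. The form $F_0/A$ has weight congruent to $h+1$, so by Lemma~\ref{bol},
\begin{align*}
H:=F_0+\leg{c}{\ell}D^{h-1}(F_0/A)
\end{align*}
is a form of the same weight as $F_0$. Its constant term is $1$, and $\Theta H=0$ by Lemma~\ref{KO lemma}(2). By Lemma~\ref{kernel} it is divisible by $A^{h-1}$. Comparing weights gives
\begin{align*}
(m+\bar r)(\ell+1)+10(\ell-1)\geq(\ell-1)^2/2.
\end{align*}
Hence $m+\bar r\geq(\ell-23)/2$, and $\max\{m,\bar r\}\geq\ell/4-6$. By (\ref{many factors}), the factors with $d_\varpi\geq0.189\ell$ have total weight at least $\ell-13$. The left side of (\ref{key}) is then at least
\begin{align*}
0.987\cdot0.189\cdot0.384\,\ell^3>0.07\ell^3.
\end{align*}
Since $\rho\leq2\ell+10$, the right side is less than $0.043\ell^3$. This is a contradiction.

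\item \emph{We have $\bar r<5\sqrt\ell$.} Otherwise $d_\varpi\geq3.2\sqrt\ell>\lambda$ for every factor $\varpi\neq Q,R$ of $B$. The left side of (\ref{key}) is then at least
\begin{align*}
(\ell-13)\cdot3.2\sqrt\ell\cdot\ell/4>0.78\,\ell^{5/2}.
\end{align*}
By (i) we have $\rho\leq\ell+11$, so the right side is less than $0.68\,\ell^{5/2}$. This contradiction completes the proof of part (2).

\item \emph{Part (3) holds.} Let $\ell>10^6$ and $\bar r=0$. Then $F=Q^{\bar s}R^{\bar t}$ and $4\bar s+6\bar t\equiv h\mod\ell$. We must show that $4\bar s+6\bar t=h$. If not, then $4\bar s+6\bar t>3\ell/2$. Put $x:=d_Q/\ell$, $y:=d_R/\ell$ and $\phi(u):=\min\{u,\frac14\}(0.248+u)$. Since $\lambda<0.00174\ell$ and $\rho\leq10$, we have $4x+6y>1.48$, and (\ref{key}) gives
\begin{align*}
4\phi(x)+6\phi(y)<0.57.
\end{align*}
If $y\geq\frac14$, the left side exceeds $0.74$. If $x\geq\frac14>y$, it is at least $0.248(1+4x+6y)>0.61$. If $x,y<\frac14$, then by convexity it is at least $10\phi(0.148)>0.58$. Each case is impossible.
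\end{enumerate}
This proves Theorem~\ref{main thm}.

\begin{proof}[Proof of Corollary~\ref{negative r}]
We may assume that $\ell>|r|$. Then the congruence is non-trivial and $\bar r=\ell-|r|$. If $\ell\geq17$, part (1) of the theorem gives $\ell\leq2|r|-1$. If $\ell>1000$, part (2) gives $\ell<|r|+5\sqrt\ell$. Then $|r|>0.84\ell$, and so $5\sqrt\ell<6\sqrt{|r|}$.

For $f=1/E_2$ and $\ell\geq5$ we have $F_0=A^mB^{\ell-1}$. Any irreducible factor of $B$ has multiplicity $\ell-1$ or $\ell-2$ in $F$. Both exceed $h-1$, contrary to Lemma~\ref{gap lemma}.
\end{proof}

\section{Proof of Theorem~\ref{uniform thm}}

We now let the exponents be complex. For $\xi=(r,s,t)\in\C^3$ write
\begin{align*}
f_\xi:=\exp(r\log E_2+s\log E_4+t\log E_6)=\sum_{n\geq0}a_\xi(n)q^n.
\end{align*}
Each $a_\xi(n)$ is a polynomial in $\xi$. By Theorem~\ref{main thm}, a large exceptional prime gives a common zero modulo $\ell$ of many of these polynomials on the plane
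\begin{align*}
\Pi:\ 2r+8s+12t=1.
\end{align*}
We will show that a short list of them has no common complex zero on $\Pi$. Implied constants are absolute unless marked otherwise.

Each $E\in\{E_2,E_4,E_6\}$ has a unique zero $q_E$ of least modulus in the unit disc, and this zero is simple. For $E_2$ and $E_6$ this holds because $1-E$ has positive coefficients and is unbounded on $(0,1)$. For $E_4$ it follows from the valence formula. We have $q_{E_6}=e^{-2\pi}$ and $q_{E_4}=-e^{-\pi\sqrt3}$, and $q_{E_2}>0.01$ because $E_2$ is positive at $q=0.01$. Thus
\begin{align}\label{zeros}
10^{-3}<|q_{E_6}|<|q_{E_4}|<|q_{E_2}|<1.
\end{align}
At each of these three points the other two series are non-zero. Besides (\ref{zeros}), this uses only that $E_4$ and $E_6$ have no common zero, and that on $(0,1)$ the first is positive and the second is decreasing.

For $|q|\leq10^{-3}$ we have $\log f_\xi=c_1q+c_2q^2+O(|\xi||q|^3)$, where
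\begin{align*}
c_1=-24(r-10s+21t),\qquad c_2=-360(r+74s+399t).
\end{align*}
The linear forms $c_1$, $c_2$ and $r+4s+6t$ are independent. So on $\Pi$,
\begin{align*}
|\xi|\ll X:=1+|c_1|+|c_2|.
\end{align*}

The next two lemmas are uniform versions of the saddle point method and of Darboux's method. They treat large and small $X$ respectively.

\begin{lem}\label{large X}
Let $\xi\in\Pi$, and let $n$ exceed a suitable absolute constant.
\begin{enumerate}
\item If $|c_1|^2\geq n^4X$, then $a_\xi(n)\neq0$.
\item If $n$ is even, $2|c_2|\geq X\geq n^4$, and $|c_1|^2\leq n^{1/4}|c_2|$, then $a_\xi(n)$ and $a_\xi(4n)$ are not both zero.
\end{enumerate}
\end{lem}
\begin{proof}
If $g$ is continuous and $g(\vartheta)=O(m^{-1/8}(1+m\vartheta^2))$, then for large integers $m$,
\begin{align}\label{saddle}
\frac{1}{2\pi}\int_{-\pi}^{\pi}\exp\left(me^{i\vartheta}-im\vartheta+g(\vartheta)\right)d\vartheta=\frac{m^m}{m!}\left(1+O(m^{-1/8})\right).
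\end{align}
Indeed, the integral equals $m^m/m!$ when $g=0$. The error is bounded using $|e^g-1|\leq|g|e^{|g|}$, $|\exp(me^{i\vartheta})|\leq e^{m-m\vartheta^2/5}$ and Stirling's formula.

(1) Here $|c_1|\geq n^4$. On the circle $q=ne^{i\vartheta}/c_1$ we have $\log f_\xi=ne^{i\vartheta}+O(n^{-2})$. Cauchy's formula and (\ref{saddle}) give $a_\xi(n)=\frac{c_1^n}{n!}(1+O(n^{-1/8}))\neq0$.

(2) Let $m$ be $n/2$ or $2n$. Fix a square root of $c_2$, and put $x:=c_1/\sqrt{c_2}$, so that $|x|\leq n^{1/8}$. Substitute $q=z/\sqrt{c_2}$, and integrate over the circle $z=\zeta-x/4$ with $|\zeta|=\sqrt m$. This gives
\begin{align*}
a_\xi(2m)=\frac{c_2^m}{2\pi i}\oint\exp\left(z^2+xz+O(n^{-1/2})\right)\frac{dz}{z^{2m+1}}.
\end{align*}
We have $z^2+xz=\zeta^2+x\zeta/2-3x^2/16$ and
\begin{align*}
z^{-2m-1}=\zeta^{-2m-1}\exp\left(\frac{mx}{2\zeta}+\frac{mx^2}{16\zeta^2}+O(n^{-1/8})\right).
\end{align*}
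Parametrize the two halves of the circle by $\zeta=\pm\sqrt m\,e^{i\vartheta/2}$ with $|\vartheta|\leq\pi$. The exponents add up to
\begin{multline*}
me^{i\vartheta}\pm x\sqrt m\cos\frac\vartheta2+\frac{x^2}{16}(e^{-i\vartheta}-3)+O(n^{-1/8})\\
=me^{i\vartheta}\pm x\sqrt m-\frac{x^2}{8}+O\left(m^{-1/8}(1+m\vartheta^2)\right).
\end{multline*}
By (\ref{saddle}),
\begin{align*}
a_\xi(2m)=\frac{c_2^m\,e^{-x^2/8}}{2\cdot m!}\sum_{\pm}e^{\pm x\sqrt m}\left(1+O(n^{-1/8})\right).
\end{align*}
So $a_\xi(2m)=0$ forces $e^{2x\sqrt m}=-1+O(n^{-1/8})$. The value of $e^{2x\sqrt m}$ for $m=2n$ is the square of its value for $m=n/2$, so this cannot hold for both.
\end{proof}

\begin{lem}\label{small X}
Let $\xi\in\Pi$, and let $n\geq X^3$ exceed a suitable absolute constant. Suppose that none of the distances from $r,s,t$ to $\Z_{\geq0}$ lies in the interval $(e^{-n^2},e^{-\sqrt n})$. Then $a_\xi(n)\neq0$.
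\end{lem}
\begin{proof}
Form $\xi'=(r',s',t')$ by rounding each coordinate of $\xi$ which is within $e^{-n^2}$ of $\Z_{\geq0}$ to the nearest integer. Cauchy's formula on $|q|=10^{-3}$ gives $|a_\xi(n)-a_{\xi'}(n)|\leq e^{-n^2+O(n)}$. So it suffices to show that $|a_{\xi'}(n)|\geq1$.

Since $2r+8s+12t$ is odd, not all three coordinates were rounded. Let $\alpha$ be the first of $t',s',r'$ which is not in $\Z_{\geq0}$, and let $E$ be the corresponding series. The distance from $\alpha$ to $\Z_{\geq0}$ is at least $e^{-\sqrt n}$. By (\ref{zeros}) and the sentence after it, there is an absolute $\delta\in(0,1)$ such that
\begin{align*}
f_{\xi'}(q_Ew)=(1-w)^\alpha G(w),
\end{align*}
where $G$ is holomorphic and bounded by $e^{O(X)}$ on $|w|\leq1+2\delta$, and has a holomorphic logarithm of size $O(X)$ on $|w-1|\leq\delta$.

Put $J:=\lceil\sqrt n\,\rceil$ and write
\begin{align*}
G(w)=\sum_{j<J}b_j(1-w)^j+(1-w)^JG_J(w).
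\end{align*}
Then $|b_0|\geq e^{-O(X)}$. On $|w-1|=\delta/(2X)$ we have $|G(w)|\ll|b_0|$, so $|b_j|\ll|b_0|(2X/\delta)^j$. The coefficient of $w^n$ in $(1-w)^{\alpha+j}$ is
\begin{align*}
\beta_j:=\prod_{i=0}^{n-1}\frac{i-\alpha-j}{i+1},\qquad\text{and}\qquad \beta_{j+1}=\frac{-1-\alpha-j}{n-1-\alpha-j}\,\beta_j.
\end{align*}
The last fraction is $O(n^{-1/2})$ for $j<J$. As $X\leq n^{1/3}$, it follows that
\begin{align}\label{main term}
\sum_{j<J}b_j\beta_j=b_0\beta_0\left(1+O(n^{-1/6})\right).
\end{align}
In the product for $\beta_0$, at most one numerator has modulus below $1/2$, and its modulus is at least $e^{-\sqrt n}$. The factors with $i>2|\alpha|+1$ have modulus at least $\exp(-2(|\alpha|+1)/(i+1))$. Hence $|\beta_0|\geq e^{-\sqrt n-O(X\log n)}$, and (\ref{main term}) has modulus at least $e^{-2\sqrt n}$.

For the remainder, the formula
\begin{align*}
G_J(w)=\frac{1}{2\pi i}\oint_{|v|=1+2\delta}\frac{G(v)\,dv}{(1-v)^J(v-w)}
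\end{align*}
gives $|G_J(w)|\leq e^{O(J)}$ for $|w|\leq1+\delta$. We compute the coefficient of $w^n$ in $(1-w)^{\alpha+J}G_J(w)$ by integrating along $|w|=1+\delta$ and along both sides of the slit $[1,1+\delta]$. Since $\operatorname{Re}\alpha+J\geq J/2$, its modulus is at most
\begin{align*}
e^{O(J)}\left((1+\delta)^{-n}+\max_{u\geq0}u^{J/2}e^{-nu/2}\right)\leq e^{O(J)}(J/n)^{J/2}\leq e^{-3\sqrt n}.
\end{align*}
Therefore $|a_{\xi'}(n)|\geq\frac12e^{-2\sqrt n}|q_E|^{-n}\geq1$.
\end{proof}

\begin{lem}\label{no common zero}
There is an absolute constant $C_1$ with the following property. For every integer $p\geq1$ and every $\xi\in\Pi$, there is an $n\leq(2p)^{C_1}$ in the set $\mathcal N:=\{4^jp:j\geq1\}$ such that $a_\xi(n)\neq0$.
\end{lem}
\begin{proof}
Every interval $[y,4y]$ with $y\geq p$ meets $\mathcal N$. Let $n_1\ll p$ be the least element of $\mathcal N$ which exceeds $100$ and the constants in Lemmas~\ref{large X} and~\ref{small X}. There are three cases.
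\begin{enumerate}
\item If $|c_1|^2\geq n_1^4X$, apply Lemma~\ref{large X}(1) with $n=n_1$.
\item Suppose that $|c_1|^2<n_1^4X$ and $X\geq n_1^{100}$. Then $|c_1|\leq X/4$, so $2|c_2|\geq X$ and $|c_1|^2\leq2n_1^4|c_2|$. Apply Lemma~\ref{large X}(2) with $n\in\mathcal N\cap[n_1^{20},4n_1^{20}]$.
\item Suppose that $X<n_1^{100}$. Choose $n_2\in\mathcal N\cap[n_1^{300},4n_1^{300}]$, and then $n_{i+1}\in\mathcal N\cap[n_i^4,4n_i^4]$ for $i=2,3,4$. The four intervals $(e^{-n^2},e^{-\sqrt n})$ with $n=n_2,\dots,n_5$ are disjoint. One of them contains none of the three distances in Lemma~\ref{small X}, and that lemma applies.\qedhere
\end{enumerate}
\end{proof}

We can now count the exceptional primes. We use the arithmetic Nullstellensatz of Krick, Pardo and Sombra~\cite[Theorem 1]{KPS} in the following form. Suppose that $u$ polynomials in $\Z[r,s,t]$ have degrees at most $d$, coefficients at most $e^{H}$ in modulus, and no common zero in $\C^3$. Then the ideal which they generate contains an integer $M\geq1$ with $\log M\ll d^3(H+\log u+d)$.

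Logarithmic differentiation of $f_\xi$ gives $na_\xi(n)=\sum_{j=1}^nL_j(\xi)a_\xi(n-j)$, where $L_j$ is a linear form with integer coefficients of size $e^{O(j)}$. So $n!\,a_\xi(n)$ lies in $\Z[r,s,t]$, has degree at most $n$, and has coefficients of size $e^{O(n\log n)}$ for $n\geq 2$. Apply the Nullstellensatz to $2r+8s+12t-1$ and the polynomials $n!\,a_\xi(n)$ with $n\in\mathcal N$ and $n\leq(2p)^{C_1}$. By Lemma~\ref{no common zero}, their ideal contains an integer $M_p\geq1$ with
\begin{align}\label{Mp}
\log M_p\leq(2p)^{C_2},
\end{align}
where $C_2$ is absolute.

Let $\ell>1000$ be exceptional, and choose $\xi\in\Z^3$ for which $f_\xi$ has a non-trivial simple congruence at some $c\mod\ell$. Put $p=1$ if $\leg{c}{\ell}=1$. Otherwise let $p$ be the least quadratic non-residue $n(\ell)$ modulo $\ell$. Lemma~\ref{KO lemma}, applied to the form $F$ of Section 4, shows that $\ell\mid a_\xi(n)$ for all $n\in\mathcal N$. Theorem~\ref{main thm}(2) shows that $\ell\mid 2r+8s+12t-1$. Hence $\ell\mid M_p$. The integer $M_p$ does not depend on $\xi$ or $\ell$, so (\ref{Mp}) gives, for $y\geq2$,
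\begin{align}\label{count}
\#\{\ell>1000\text{ exceptional}: n(\ell)\leq y\}\ll\sum_{1\leq p\leq y}\log M_p\ll y^{C_2+1}.
\end{align}

By a theorem of Linnik~\cite[Theorem 7.16]{IK}, for each $\eta>0$ only $O_\eta(1)$ primes $\ell\leq x$ have $n(\ell)>x^{\eta}$. Taking $\eta=\varepsilon/(C_2+1)$ and $y=x^\eta$ in (\ref{count}) proves the first assertion of Theorem~\ref{uniform thm}. Under the generalized Riemann hypothesis, Ankeny~\cite{Ank} proved that $n(\ell)\ll(\log\ell)^2$. The second assertion then follows from (\ref{count}).

\begin{rem}\label{nonresidue}
Since $\ell\leq M_p$, every exceptional prime $\ell>1000$ satisfies $n(\ell)\geq\frac12(\log\ell)^{1/C_2}$. In particular $2$ and $3$ are squares modulo all large exceptional primes. So only finitely many exceptional primes lie outside the classes $\pm1\mod{24}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} S. Ahlgren and M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. \textbf{153} (2003), 487--502.

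\bibitem{AK} S. Ahlgren and B. Kim, \emph{Congruences for a mock modular form on $\SL(\Z)$ and the smallest parts function}, J. Number Theory \textbf{189} (2018), 81--89.

\bibitem{Ank} N. C. Ankeny, \emph{The least quadratic non residue}, Ann. of Math. (2) \textbf{55} (1952), 65--72.

\bibitem{BY} B. C. Berndt and A. J. Yee, \emph{Congruences for the coefficients of quotients of Eisenstein series}, Acta Arith. \textbf{104} (2002), 297--308.

\bibitem{Dew} M. Dewar, \emph{On the non-existence of simple congruences for quotients of Eisenstein series}, Acta Arith. \textbf{145} (2010), 33--41; arXiv:0910.0070.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KO} I. Kiming and J. B. Olsson, \emph{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. (Basel) \textbf{59} (1992), 348--360.

\bibitem{KPS} T. Krick, L. M. Pardo and M. Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

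\bibitem{Sin} J. Sinick, \emph{Ramanujan congruences for a class of eta quotients}, Int. J. Number Theory \textbf{6} (2010), 835--847.

\bibitem{Ste} N. Steinmetz, \emph{Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes}, J. Reine Angew. Math. \textbf{368} (1986), 134--141.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 1--55.

\bibitem{Wang} W. Wang, \emph{A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983 (2026).

\end{thebibliography}
\end{document}
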